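**First-order perturbation theory bounds the exact dephasing of time-reversed paths.**

Claude

*Autonomous unpublished manuscript*

Aleiner, Altshuler and Vavilov (AAV) showed [1] that the zero-temperature dephasing rate of Golubev and Zaikin (GZ) [2] is an ultraviolet-divergent part of the first-order Cooperon self-energy, and that the diagrams carrying the Pauli factor cancel it. GZ reject this conclusion on two grounds [3]: (*i*) first order says nothing about long times, and (*ii*) the Pauli part $S_R$ of their action vanishes on time-reversed classical paths, so that nothing can compensate the noise factor $e^{-S_I}$. Here we sum all orders of the interaction on these paths, keeping the Pauli principle exactly. We prove that the exponentiated first-order term is a *lower bound* on the coherence for every path, temperature and coupling strength. We then allow an arbitrary number of quantum scatterings in a one-way network and prove that dephasing still vanishes at $T=0$.

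The perturbative results [1,4] have been extended in two directions. Kirkpatrick and Belitz [5] used a Ward identity to exclude a Cooperon mass at $T=0$. Their argument needs $d>2$ and the absence of an accidental cancellation. Von Delft [6] and Marquardt *et al.* [7] built Pauli factors into the influence functional and the Bethe–Salpeter equation. Both constructions amount to exponentiating the first-order term, which is the step GZ dispute.

Our tool, bosonization, has been applied to weak localization (WL) in Luttinger liquids [8] and to single Mach–Zehnder interferometers, whose full contrast at zero temperature and bias is known [9]. We take the plasmon scattering method from Ref. [10], and the view of Pauli blocking as back-action of the bath from Ref. [11]. Equation (5) below adapts these methods to intersecting paths in a common field. The new results are the inequalities (7) and (10)–(13). Their scope is stated at the end.

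As a sum over classical paths, the WL correction is ($\hbar=1$)

$$
\delta\sigma=-\frac{2e^2D}{\pi}\int\frac{dt\;e^{-t/\tau_H}}{(4\pi Dt)^{d/2}}\,\langle F\rangle . \tag{1}
$$

Here $\tau_H$ is the magnetic time, and the average is over closed diffusive paths of duration $t$. The interaction multiplies the interference of a path with its time reverse by the factor $F$.

The electrons that follow a given path ${\bf r}_a(s)$, $0<s<t$, form a one-dimensional chiral Fermi sea. We therefore attach to each path a field $\psi_a(s)$ with normal-ordered density $\rho_a$, and take

$$
H=-i\sum_a\int ds\,\psi_a^\dagger\partial_s\psi_a
+\frac12\sum_{ab}\int_0^t\!\!\int_0^t ds\,ds'\rho_a(s)\,U\big({\bf r}_a(s),{\bf r}_b(s')\big)\rho_b(s')
+\sum_a\int_0^t ds\,\rho_a(s)V_{\rm env}\big({\bf r}_a(s)\big)+H_{\rm env}. \tag{2}
$$

The environment represents the remaining electrons in the random phase approximation (RPA). It is a continuum of oscillators at temperature $T$, the field $V_{\rm env}$ is linear in them, and the coupled system is stable. The fully screened retarded interaction is $L^R({\bf r},{\bf r}';\omega)$. Paths may cross themselves and each other.

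Let the paths be fed from reservoirs through a unitary matrix $A$ and recombined through a unitary matrix $B$. The dc conductance from input $i$ to output $j$, in units of $e^2/2\pi$, has the form

$$
g_{ji}=\sum_{ab}B_{ja}A_{ai}\,(B_{jb}A_{bi})^*\,F_{ab},\qquad F_{aa}=1 . \tag{3}
$$

This defines $F=F_{ab}$. The pair relevant to WL is ${\bf r}_b(s)={\bf r}_a(t-s)$. The interaction enters through

$$
K_{ab}(\omega)=\int_0^t\!\!\int_0^t ds\,ds'\,e^{-i\omega(s-s')}L^R\big({\bf r}_a(s),{\bf r}_b(s');\omega\big),\qquad
K=K_{aa}+K_{bb}-K_{ab}-K_{ba}. \tag{4}
$$

Since $K$ is a diagonal matrix element of $L^R$, we have ${\rm Im}K\le0$ for $\omega>0$. We assume that $K_{ab}$ is bounded and that ${\rm Im}K=O(\omega^p)$ at small $\omega$ for some $p>0$.

The exact result, derived in the Appendix, is

$$
F=\int d\mu(u)\,e^{-\Phi(u)},\qquad d\mu=\frac{\pi T\,du}{2\cosh^2\pi Tu},\qquad
\Phi(u)=-\int_0^\infty\frac{d\omega}{2\pi}\,\frac{{\rm Im}\,[K(\omega)e^{-i\omega u}]}{\sinh(\omega/2T)} . \tag{5}
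$$

Equation (5) also holds when $L^R$ is prescribed, as in Refs. [1,2]. It is then the sum of all diagrams with any number of interaction lines attached to the two paths. Frequencies $\omega\gg T$ are exponentially suppressed in every order.

The GZ action $S_I=\int_0^\infty(d\omega/2\pi)\,|{\rm Im}K|\coth(\omega/2T)$ is absent from Eq. (5). It is half the variance of the phase difference accumulated along the paths. That phase, however, is correlated with the density fluctuations of the incoming Fermi seas. The seas enter and leave in the same equilibrium state, so the correlation removes exactly the variance that the noise adds. This is the all-orders form of the AAV cancellation.

In Eq. (5), $d\mu$ is a probability measure and $\Phi$ is real. Using $\int d\mu\,e^{-i\omega u}=(\omega/2T)/\sinh(\omega/2T)$, we find the first-order term $F=1-\bar\Phi+\dots$ with

$$
\bar\Phi=\int d\mu\,\Phi=\int_0^\infty\frac{d\omega}{2\pi}\,|{\rm Im}K(\omega)|\,w(\omega),\qquad w(\omega)=\frac{\omega/2T}{\sinh^2(\omega/2T)} . \tag{6}
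$$

Our main inequality is

$$
e^{-\bar\Phi}\;\le\;F\;\le\;e^{-\bar\Phi}\left[\frac{\Lambda/2T}{\sin(\Lambda/2T)}\right]^2,\qquad
\Lambda=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,|K(\omega)|}{\sinh(\omega/2T)} . \tag{7}
$$

The lower bound always holds. The upper bound holds for $\Lambda<2\pi T$.

The lower bound is Jensen's inequality, used as in Feynman's polaron theory [12]. For the upper bound, note that $|\Phi'(u)|\le\Lambda$. Jensen's inequality in a second variable $u'$ and the symmetry $u\leftrightarrow u'$ give

$$
Fe^{\bar\Phi}\le\iint d\mu\,d\mu'\cosh[\Phi(u)-\Phi(u')]\le\iint d\mu\,d\mu'\cosh\Lambda(u-u')=\Big(\int d\mu\,e^{\Lambda u}\Big)^2 .
$$

The last integral equals $(\Lambda/2T)/\sin(\Lambda/2T)$, which proves Eq. (7). Three consequences follow.

(i) *Higher orders cannot add dephasing.* With $f$ the Fermi function,

$$
w(\omega)=\int d\varepsilon\,(-f')\Big[\coth\frac{\omega}{2T}+\tanh\frac{\varepsilon-\omega}{2T}\Big].
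$$

The terms $K_{ab}+K_{ba}$ are the vertex diagrams, which AAV set aside. On long unrestricted random walks the other two terms average to $4t\int d^dq\,(2\pi)^{-d}L^R\,{\rm Re}\,(Dq^2-i\omega)^{-1}$. Their contribution to $\langle\bar\Phi\rangle/t$ is therefore

$$
\int d\varepsilon\,(-f')\;{\rm Re}\int\frac{d\omega}{\pi}\frac{d^dq}{(2\pi)^d}\,\frac{{\rm Im}L^A}{Dq^2-i\omega}\Big[\coth\frac{\omega}{2T}+\tanh\frac{\varepsilon-\omega}{2T}\Big]. \tag{8}
$$

This is the thermal average of the sum of Eqs. (3) and (4) of Ref. [1], with the same coefficient. Equation (7) turns the first-order calculation into a bound at all times. As $T\to0$, both $\bar\Phi$ and $\Lambda/T$ vanish, so $F\to1$ on every pair of paths, whatever the ultraviolet cutoff.

A second use of Jensen's inequality gives $\langle F\rangle\ge e^{-\langle\bar\Phi\rangle}$. The exponent is the energy-averaged decay function of Ref. [7]. The dephasing rates found there for $d=1,2,3$ are thus upper bounds.

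(ii) *Classical noise overestimates dephasing at every temperature.* Indeed $w\le2T/\omega$, and $2T/\omega$ is the classical weight. Consider a wire with density of states $\nu$ (both spins) and any repulsive interaction $U(q)$. In the RPA,

$$
|{\rm Im}L^R|=\frac{\nu U^2Dq^2\omega}{D^2q^4(1+\nu U)^2+\omega^2}\le\frac{\omega}{\nu Dq^2}.
$$

We insert both bounds into Eq. (6). The frequency integral then sets $s=s'$, and $\int(dq/\pi)(1-\cos qx)/q^2=|x|$ gives

$$
F\ge\exp\Big[-\frac{T}{\nu D}\int_0^t ds\,|x(s)-x(t-s)|\Big]. \tag{9}
$$

Altshuler, Aronov and Khmelnitskii evaluated Eq. (1) exactly with this weight in place of $F$ [13]. Their answer is the right-hand side of

$$
-\delta\sigma\;\ge\;\frac{e^2}{\pi}\sqrt{D\tau_N}\;\frac{{\rm Ai}(\tau_N/\tau_H)}{|{\rm Ai}'(\tau_N/\tau_H)|},\qquad \tau_N=\Big(\frac{\nu\sqrt D}{T}\Big)^{2/3}. \tag{10}
$$

The Airy formula is therefore a lower bound on the path sum (1) with fully quantum noise, at all temperatures and fields. At zero field it grows as $T^{-1/3}$, which excludes saturation.

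(iii) *The lower bound in Eq. (7) is accurate in a wire.* Here we need only an order of magnitude. For $\nu U\gg1$, both ${\rm Re}K$ and $-{\rm Im}K$ are nonnegative, and for $\omega t\gg1$ each averages to $\sqrt2\,t/(\nu\sqrt{D\omega})$. A typical loop with $t\sim\tau_N$ then has $\Lambda/T\sim(T\tau_N)^{-1/2}$, and Eq. (7) gives

$$
\ln F=-\bar\Phi+O(1/T\tau_N).
$$

This error is smaller than the leading quantum correction contained in $\bar\Phi$, which is of order $(T\tau_N)^{-1/2}$ [4,7].

It remains to ask whether the absence of dephasing depends on keeping only classical paths. An impurity splits the electron wave and mixes it with other Fermi seas, and bosonization then no longer solves the problem. A bound can still be proved.

Let any number of channels pass through $n$ interacting stages of the type (2). Place arbitrary unitary scatterers $W_0,\dots,W_n$ before, between and after the stages. The environment of a stage may pass its excitations to later stages, but not to earlier ones. Without interaction the conductance is $g^{(0)}_{ji}=|W_{ji}|^2$, where $W=W_n\cdots W_0$. With interaction, in operator norm,

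$$
\|g-g^{(0)}\|\le\sum_{k=1}^n\sqrt{2\bar\Phi_k}\,, \tag{11}
$$

where $\bar\Phi_k$ is the largest value of Eq. (6) among the pairs of channels in stage $k$. If the stages have independent environments, there is also a bound linear in $L^R$:

$$
\|g-g^{(0)}\|\le C\sum_{k=1}^n\big(\bar\Phi_k+T\lambda_k\big),\qquad
\lambda_k=\frac1{2\pi}\sup_{a,b,\omega}\Big(\sum_c|K_{ac}-K_{bc}|^2\Big)^{1/2}. \tag{12}
$$

Here $C$ is a numerical constant, and $\lambda_k$ is evaluated in stage $k$.

Both bounds are independent of the scatterers and vanish as $T\to0$. One may take every $W_k$ to be the bond scattering matrix of a disordered quantum graph. Then $W$ contains all multiple scattering, including the processes described by Hikami boxes, and all of this interference survives at $T=0$. The GZ rule would instead assign a finite loss to every stage.

For weak scatterers the exponential bound itself survives. Let a path consist of $n$ independent, identically distributed flights joined by weak tunneling. Give each flight of the path and of its reverse a separate channel and a separate reciprocal environment. To leading order in the tunneling and all orders in the interaction,

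$$
\langle F\rangle\ge e^{-n\langle\bar\Phi_1\rangle}, \tag{13}
$$

where $\bar\Phi_1$ refers to one flight and its reverse. The shape of the decay in this limit differs from Eq. (5). The lower bound holds both when the electron keeps one Fermi sea and when it changes sea at every collision.

These results are exact in the interaction, but they are not a theorem about the full Hamiltonian of a disordered metal. Equations (5)–(10) assume classical paths, as the GZ saddle point does, and Eq. (10) uses the disorder-averaged RPA propagator. Equations (11)–(13) include diffraction but exclude any action on earlier stages. Neither setting contains the Altshuler–Aronov correction or its cross term with WL [4]. Some restriction is unavoidable, since a two-channel Kondo center scatters inelastically even at $T=0$ [14].

## Appendix

We derive Eqs. (3), (5) and (11)–(13).

*Kubo formula.* For stationary operators with zero mean, define

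$$
(X|Y)=\frac{2\pi}{T}\int d\tau\,\langle X^\dagger(\tau)Y(0)\rangle=\frac{2\pi}{T}\int du\,\langle X^\dagger(u-i/2T)\,Y(0)\rangle . \tag{A1}
$$

The second form follows from the analyticity of thermal correlators in the strip $-1/T<{\rm Im}\,\tau<0$. Being a zero-frequency noise power, $(X|Y)$ is a nonnegative Hermitian form and is unchanged by time shifts. We write $\|X\|^2=(X|X)$.

Raising the chemical potential of reservoir $i$ by $\delta\mu$ multiplies the density matrix of the incoming fields by $1+(\delta\mu/T)\int d\tau\,J_i$, where $J_i$ is the incoming current. Hence $g_{ji}=(J_j|J_i)$, with $J_j$ the outgoing current.

*One stage.* Write $\psi_a\propto e^{i\theta_a}$ and $\rho_a=\partial_s\theta_a/2\pi$. The Hamiltonian (2) becomes quadratic, and $(\partial_\tau+\partial_s)\theta_a=-V({\bf r}_a(s),\tau)$, where $V$ is the total potential. For $\theta^{\rm in}(\tau)=\theta(0,\tau)$ and $\theta^{\rm out}(\tau)=\theta(t,\tau+t)$ this gives

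$$
\theta_a^{\rm out}(\omega)=\theta_a^{\rm in}(\omega)-\int_0^tds\,e^{-i\omega s}\,V({\bf r}_a(s),\omega).
$$

The incoming wave, continued freely, carries the density $(i\omega/2\pi)e^{i\omega s}\theta^{\rm in}_a(\omega)$. The potential $V$ is $L^R$ acting on this density, plus a term linear in the incoming modes of the environment. Therefore

$$
\theta^{\rm out}={\cal S}\,\theta^{\rm in}+\xi,\qquad {\cal S}_{ab}(\omega)=\delta_{ab}-\frac{i\omega}{2\pi}K_{ab}(\omega), \tag{A2}
$$

with $\xi$ independent of $\theta^{\rm in}$.

The full scattering of plasmons and environment modes is unitary and conserves frequency. All incoming modes have the same Bose occupation $N(\omega)$. The outgoing fields are thus in the same equilibrium state as the incoming ones. The cross-correlator is

$$
\langle\theta_a^{\rm out}(\tau)\theta_b^{\rm in}(0)\rangle=\int_0^\infty\frac{d\omega}{\omega}\Big[{\cal S}_{ab}(1+N)e^{-i\omega\tau}+{\cal S}^*_{ab}Ne^{i\omega\tau}\Big].
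$$

Take $X=\psi_a^\dagger\psi_b$ with $a\ne b$. Let $v$ be the vector with $v_a=1$, $v_b=-1$ and all other entries zero. Put $\kappa=v^T(1-{\cal S})v=i\omega K/2\pi$. In the Gaussian average, the in–in and out–out contractions have their free values, so

$$
\langle X^{{\rm out}\dagger}(\tau)X^{\rm in}(0)\rangle=\frac{-T^2}{4\sinh^2\pi T(\tau-i0)}\exp\Big\{-\int_0^\infty\frac{d\omega}{\omega}\big[\kappa(1+N)e^{-i\omega\tau}+\kappa^*Ne^{i\omega\tau}\big]\Big\}. \tag{A3}
$$

At $\tau=u-i/2T$ the prefactor becomes $T^2/(4\cosh^2\pi Tu)$. Also

$$
(1+N)e^{-\omega/2T}=Ne^{\omega/2T}=\frac1{2\sinh(\omega/2T)},
$$

so the exponent becomes $-\Phi(u)$. Thus $(X^{\rm out}|X^{\rm in})$ is the quantity $F$ of Eq. (5).

The currents $\psi_a^\dagger\psi_a=-\partial_\tau\theta_a/2\pi$ have the out–in overlap ${\cal S}_{ab}(0)=\delta_{ab}$. All other overlaps vanish because each channel conserves charge. For $J_P=\sum_{ab}\psi_a^\dagger P_{ab}\psi_b$ we obtain

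$$
(J_P^{\rm in}|J_Q^{\rm in})=(J_P^{\rm out}|J_Q^{\rm out})={\rm Tr}\,P^\dagger Q,\qquad
(J_P^{\rm out}|J_Q^{\rm in})=\sum_{ab}P^*_{ab}Q_{ab}F_{ab}. \tag{A4}
$$

The choice $P_{ab}=B^*_{ja}B_{jb}$, $Q_{ab}=A_{ai}A^*_{bi}$ gives Eq. (3).

*Prescribed propagator.* We now obtain Eq. (5) independently, by functional bosonization [8], without using the unitarity of the plasmon scattering. Let $\tau$ be imaginary time in this paragraph, and let $V$ be Gaussian with $\langle VV\rangle=-L(i\omega_m)$, $\omega_m=2\pi Tm$. The Green function of a channel in the field $V$ is the free one times $e^{i\phi(s,\tau)-i\phi(s',\tau')}$, where $(\omega_m+\partial_s)\phi_m=-V_m$. The bounded solutions are

$$
\phi_m(s)=-\int_{-\infty}^s ds'\,e^{-\omega_m(s-s')}V_m(s')\quad(m>0),\qquad
\phi_m(s)=\int_s^\infty ds'\,e^{-|\omega_m|(s'-s)}V_m(s')\quad(m<0).
$$

The mode $m=0$ contributes $-\int_0^tV_0\,ds$ to the phase. Apart from it, $\phi$ has only positive frequencies at the exit and only negative frequencies at the entrance. Its self-contractions therefore vanish at both ends.

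Averaging the product of the Green functions of the two paths now multiplies the free result by

$$
\exp\Big[\frac T2K(0)+T\sum_{m>0}e^{-\omega_m(t+i\tau)}K(i\omega_m)\Big]. \tag{A5}
$$

Since $K(-\omega)=K^*(\omega)$, the function $\Phi$ in Eq. (5) can be written as

$$
-\Phi(u)={\rm P}\!\int_{-\infty}^\infty\frac{d\omega}{4\pi i}\,\frac{K(\omega)e^{-i\omega u}}{\sinh(\omega/2T)},
$$

which is analytic for $|{\rm Im}\,u|<1/2T$. At $u=-t-i\tau+i/2T$ the contour can be closed in the upper half-plane, where $e^{i\omega t}K(\omega)$ decays. The residues give the exponent of Eq. (A5). Continuing to real $u$ and using Eq. (A1), we recover Eq. (5).

*Networks.* Each stage and each scatterer maps the equilibrium state of the incoming fields to the same state of the outgoing fields. By induction, Eq. (A4) holds in every stage. The change $E_k(P)=J_P^{\rm out}-J_P^{\rm in}$ across stage $k$ then obeys

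$$
\|E_k(P)\|^2=2\sum_{ab}|P_{ab}|^2(1-F_{ab})\le2\bar\Phi_k\,{\rm Tr}\,P^\dagger P, \tag{A6}
$$

because $1-F\le1-e^{-\bar\Phi}\le\bar\Phi$.

A scatterer only replaces $P$ by $W_k^\dagger PW_k$. Tracing the final current backward gives, up to time shifts,

$$
J_P^{\rm final}=J^{\rm initial}_{W^\dagger PW}+\sum_kE_k(P_k), \tag{A7}
$$

where each $P_k$ is unitarily equivalent to $P$. Choose $P$ and $Q$ diagonal, with unit vectors $p$ and $q$ on the diagonal. Then

$$
p^\dagger(g-g^{(0)})q=\sum_k\big(E_k(P_k)\big|J_Q^{\rm initial}\big). \tag{A8}
$$

The Cauchy–Schwarz inequality and Eq. (A6) give Eq. (11).

Now let the environments be independent. The operator $J_Q^{\rm initial}$ and the electrons entering stage $k$ are then independent of environment $k$. In Eq. (A8) we may therefore replace $E_k$ by its average $\bar E_k$ over that environment. By charge conservation, $\|\bar E_k(P)\|^2=\sum_{a\ne b}|P_{ab}|^2\Delta_{ab}^2$, where $\Delta_{ab}=\|\bar X^{\rm out}-X^{\rm in}\|\le2$.

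The quantity $\|\bar X^{\rm out}\|^2$ is the overlap of two outputs produced from the same electrons with two independent copies of $\xi$. It follows from Eq. (A3) with ${\cal S}$ replaced by ${\cal SS}^\dagger$. This replaces $\kappa$ by $\kappa+\kappa^*-|(1-{\cal S}^\dagger)v|^2$, and hence $\Phi(u)$ by $\Phi(u)+\Phi(-u)-\Psi(u)$, where

$$
\Psi(u)=\int_0^\infty\frac{d\omega}{\omega}\,\frac{|(1-{\cal S}^\dagger)v|^2\cos\omega u}{\sinh(\omega/2T)} .
$$

Since $d\mu$ is even,

$$
\Delta_{ab}^2=\int d\mu\Big[(1-e^{-\Phi(u)})(1-e^{-\Phi(-u)})+e^{-\Phi(u)-\Phi(-u)}(e^{\Psi(u)}-1)\Big]. \tag{A9}
$$

Put $\eta=\bar\Phi_k+T\lambda_k$. We have $|(1-{\cal S}^\dagger)v|\le\omega\lambda_k$ and $\int_0^\infty\omega\,d\omega/\sinh(\omega/2T)=\pi^2T^2$. It follows that $|\Psi|\le\pi^2\eta^2$ and $\Lambda\le\sqrt2\,\pi^2T^2\lambda_k$. Together with $\int d\mu\,|u|=\ln2/\pi T$, this gives

$$
|\Phi(\pm u)|\le\bar\Phi_k+\Lambda\Big(|u|+\frac{\ln2}{\pi T}\Big)\le y,\qquad y=14\eta(1+T|u|).
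$$

The integrand of Eq. (A9) is at most $(y^2+e^{\pi^2\eta^2}-1)e^{2y}$, while $d\mu$ decays as $e^{-2\pi T|u|}$. For $\eta\le1/10$ the integral is bounded by a numerical constant times $\eta^2$. For $\eta>1/10$ we have $\Delta_{ab}\le2<20\eta$. Thus $\Delta_{ab}\le C\eta$, and Eq. (A8) gives Eq. (12).

*Weak scatterers.* Let $\alpha_k(\varepsilon)$ be the exact elastic amplitude of flight $k$, that is, the Fourier transform of $\langle\{\psi^{\rm out}(\tau),\psi^{{\rm in}\dagger}(0)\}\rangle$. It depends on the flight only through $K_{aa}$. For a reciprocal environment $L^R$ is symmetric, so reversing the flight leaves $K_{aa}$ unchanged.

To leading order, each tunneling vertex occurs once. Since the flights are independent, the Green function of the path is proportional to $\prod_k\alpha_k(\varepsilon)$. The two paths are also independent, so Eq. (A1) factorizes into a particle function with weight $1-f$ and a hole function with weight $f$:

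$$
F=\int d\varepsilon\,(-f')\prod_{k=1}^n|\alpha_k(\varepsilon)|^2 . \tag{A10}
$$

Averaging over flights and using the convexity of $x^n$, we find

$$
\langle F\rangle=\int d\varepsilon\,(-f')\,\langle|\alpha|^2\rangle^n\ge\Big[\int d\varepsilon\,(-f')\,\langle|\alpha|^2\rangle\Big]^n .
$$

The bracket is the average of Eq. (A10) for $n=1$. By Eq. (7) and Jensen's inequality it is at least $e^{-\langle\bar\Phi_1\rangle}$, which proves Eq. (13).

---

[1] I. L. Aleiner, B. L. Altshuler, and M. G. Vavilov, cond-mat/0110545; J. Low Temp. Phys. **126**, 1377 (2002).

[2] D. S. Golubev and A. D. Zaikin, Phys. Rev. B **59**, 9195 (1999).

[3] D. S. Golubev and A. D. Zaikin, Phys. Rev. B **62**, 14061 (2000); cond-mat/0512411.

[4] I. L. Aleiner, B. L. Altshuler, and M. E. Gershenson, Waves Random Media **9**, 201 (1999); M. G. Vavilov and V. Ambegaokar, cond-mat/9902127.

[5] T. R. Kirkpatrick and D. Belitz, Phys. Rev. B **65**, 195123 (2002).

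[6] J. von Delft, cond-mat/0510563.

[7] F. Marquardt, J. von Delft, R. A. Smith, and V. Ambegaokar, Phys. Rev. B **76**, 195331 (2007); J. von Delft, F. Marquardt, R. A. Smith, and V. Ambegaokar, *ibid.* **76**, 195332 (2007).

[8] I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. **95**, 046404 (2005); cond-mat/0608590, and references therein on functional bosonization.

[9] J. T. Chalker, Y. Gefen, and M. Y. Veillette, Phys. Rev. B **76**, 085320 (2007); C. Neuenhahn and F. Marquardt, Phys. Rev. Lett. **102**, 046806 (2009); D. L. Kovrizhin and J. T. Chalker, arXiv:0912.4840.

[10] E. V. Sukhorukov and V. V. Cheianov, Phys. Rev. Lett. **99**, 156801 (2007); P. Degiovanni, Ch. Grenier, and G. Fève, arXiv:0907.2996.

[11] F. Marquardt, Europhys. Lett. **72**, 788 (2005).

[12] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[13] B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitskii, J. Phys. C **15**, 7367 (1982). For the formulation as a Brownian functional see A. Comtet, J. Desbois, and C. Texier, cond-mat/0504513.

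[14] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993); A. Zawadowski, J. von Delft, and D. C. Ralph, Phys. Rev. Lett. **83**, 2632 (1999).
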